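\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\co}{co}
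\DeclareMathOperator{\dist}{dist}

\title{Sharp summability for the second-order Beckmann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The second-order Beckmann problem asks for the matrix-valued measure of least mass, in trace norm, whose double divergence is a given load on $\R^d$. We prove that an integrable load always admits an integrable minimizer, and we determine the exponents $p$ for which a compactly supported load in $L^p$ admits a minimizer in $L^p$. In the plane, where the problem describes optimal grillages, this holds for all $1\le p\le\infty$. In dimension $d\ge3$ it holds if and only if $p<d/(d-2)$, with a weak-type estimate at the endpoint. The proof rests on a density bound for the linear interpolation of a suitably chosen martingale coupling.
\end{abstract}

\section{Introduction}

This paper is about the regularity of optimal grillages. Given a load $f$ on $\R^d$, one minimizes the total mass of a symmetric matrix-valued measure $\sigma$ under the equilibrium constraint $\dv^2\sigma=f$. For $d=2$, $\sigma$ is the bending moment of a system of beams, and its norm is the amount of material. We ask whether a distributed load can be carried optimally by a distributed structure, and whether a bounded load can be carried by a bounded one.

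The mechanical problem goes back to Prager and Rozvany \cite{PR}, and it was placed in the framework of mass optimization by Bouchitt\'e and Fragal\`a \cite{BF}. Its value is the Zolotarev distance of order two \cite{Z} between the positive and negative parts of $f$. Bo{\l}botowski and Bouchitt\'e \cite{BB} recently related it to optimal transport. They showed that a minimizer is obtained by sending both parts of $f$, along martingales, to a common measure $\rho$ of least variance. The minimizers constructed in this way are measures.

For the first-order problem, with the constraint $-\dv\sigma=f$, the answer is classical. The norm of the minimizer is the transport density of Monge's problem \cite{BBu}. It is absolutely continuous when $f$ is, and it belongs to $L^p$ when $f$ does, for every $1\le p\le\infty$. This is the outcome of the works of Feldman and McCann \cite{FM}, Ambrosio \cite{A}, De Pascale and Pratelli \cite{DP1,DP2}, De Pascale, Evans and Pratelli \cite{DEP} and Santambrogio \cite{S}. To our knowledge, no counterpart is available at the second order, even for absolute continuity. The first-order arguments do not carry over. Martingale couplings split mass, so that there are no disjoint transport rays. Moreover, $\rho$ tends to charge lower-dimensional sets, as observed in \cite{BB}, and smooth loads may have singular minimizers, see Remark \ref{rem:selection}.

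We settle this question in every dimension. An integrable load always has an integrable minimizer. In the plane, a compactly supported load in $L^p$ has a minimizer in $L^p$ for all $1\le p\le\infty$. For $d\ge3$ the same is true when $p<d/(d-2)$, and a weak-type estimate holds at the endpoint, see Theorem \ref{th:main}. These statements cannot be improved. There is a smooth load with no continuous minimizer if $d=2$, and with no minimizer in $L^{d/(d-2)}$ if $d\ge3$, see Theorem \ref{th:sharp}.

The main step is a result on the convex order. If $\mu$ has a density and is dominated by an arbitrary measure $\rho$, then one can choose a martingale coupling $(X,Z)$ such that the density of $tX+(1-t)Z$ is at most $t^{-d}$ times the supremum of that of $\mu$, see Theorem \ref{th:plan}. To find it, we first minimize a terminal cost over one-step martingales with values in a finite set. The value is the convex envelope of the cost, and the optimal transition probability towards a point increases as the starting point moves straight to it. A separation argument shows that mixtures of these optimal kernels reach every admissible target, and the density bound follows from the monotonicity.

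Several ingredients have predecessors. The reduction to martingales is taken from \cite{BB}. The idea of discretizing the target and estimating the interpolated measures is that of Santambrogio \cite{S}, and the bound itself is a martingale analogue of the density estimates for McCann's displacement interpolation \cite{Mc}. The optimal kernels are the barycentric coordinates of regular triangulations. They underlie the dual quantization of Pag\`es and Wilbertz \cite{PW}, and their monotonicity is an elementary case of a property studied by Floater \cite{F}. Our separation argument is a weighted version of the construction of the secondary polytope by Gelfand, Kapranov and Zelevinsky \cite[Chapter 7]{GKZ}.

As in \cite{BB}, we work in the whole space, with a balanced load and the trace norm. Prescribed supports and other norms are not treated.

\medskip
\noindent\textbf{Notations:} Throughout, $d\ge2$ and
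\[
p^*:=\frac d{d-2}\ \text{ if } d\ge3\,,\qquad p^*:=\infty\ \text{ if } d=2\,.
\]
The Lebesgue measure is $\Leb$, and $B_r$ is the open ball of radius $r$ centered at the origin. For a symmetric matrix $S$, we denote by $|S|$ the sum of the absolute values of its eigenvalues, and by $\op S$ the largest of them. Thus $\tr(AS)=:A:S\le\op A\,|S|$, and $|S|\ge\tr S$ with equality if and only if $S\ge0$. The total variation $|\sigma|$ of a matrix-valued measure and the norms $\|\sigma\|_p$ of a matrix field refer to $|\cdot|$. Absolutely continuous measures are identified with their densities.

Given probability measures $\mu,\rho$ with finite first moments, we write $\mu\preceq\rho$ if $\int\varphi\dd\mu\le\int\varphi\dd\rho$ for all convex $\varphi$. We denote by $\M(\mu,\rho)$ the set of martingale couplings, that is, of laws $\pi(\mathrm dx,\mathrm dz)=\mu(\mathrm dx)\pi_x(\mathrm dz)$ of pairs $(X,Z)$ with $X\sim\mu$, $Z\sim\rho$ and $\E[Z|X]=X$. By Strassen's theorem \cite{St}, this set is non-empty if and only if $\mu\preceq\rho$.

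For a Borel function $\psi\ge0$ and $k\in\{2,d\}$, we set
\begin{equation}\label{eq:J}
J_k\psi(x,z):=|x-z|^k\int_0^1\psi(z+t(x-z))\,t^{k-1}\dd t=\int_0^{|x-z|}\psi(z+r\theta)\,r^{k-1}\dd r\,,
\end{equation}
where $\theta=(x-z)/|x-z|$, and $J_k\psi(z,z)=0$.

\section{Problem formulation and main results}

\subsection{Loads and the second-order Beckmann problem}

A \emph{load} is a function $f\in L^1(\R^d)$ such that
\[
\int|x|^2|f|\dd x<\infty\,,\qquad\int f\dd x=0\,,\qquad\int xf\dd x=0\,.
\]
A finite measure $\sigma$ with values in the symmetric matrices is \emph{admissible} if $\dv^2\sigma=f$, meaning that
\begin{equation}\label{eq:equil}
\int\nabla^2\varphi:\mathrm d\sigma=\int\varphi f\dd x
\end{equation}
for all $\varphi\in C_c^\infty(\R^d)$. The second-order Beckmann problem is
\begin{equation}\label{eq:beck}
\I(f):=\inf\big\{|\sigma|(\R^d)\,:\,\sigma\text{ is admissible}\big\}\,.
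\end{equation}
Its dual is posed on the set $\U$ of functions $u\in C^1(\R^d)$ whose gradient is $1$-Lipschitz.

The following routine extension of \eqref{eq:equil} is proved in the Appendix.

\begin{lem}\label{lem:test}
If $\sigma$ is admissible, then \eqref{eq:equil} holds for every $\varphi\in C^\infty(\R^d)$ with bounded Hessian.
\end{lem}

\subsection{Equivalent formulation in terms of martingales}

We shall use the following result, which gathers Theorems 1.1 and 1.3, Corollary 1.2 and Proposition 2.1 of \cite{BB}.

\begin{prop}[Bo{\l}botowski and Bouchitt\'e]\label{pr:BB}
Let $\mu,\nu$ be probability measures with finite second moments and the same barycenter, and let $f=\nu-\mu$. Then
\begin{equation}\label{eq:dual}
\I(f)=\max_{u\in\U}\int u\dd(\nu-\mu)\,,
\end{equation}
and there is a probability measure $\rho$ with finite second moment such that $\mu\preceq\rho$, $\nu\preceq\rho$ and
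\begin{equation}\label{eq:var}
\I(f)=\var(\rho)-\tfrac12\big(\var(\mu)+\var(\nu)\big)\,.
\end{equation}
If $X,Y,Z$ have laws $\mu,\nu,\rho$ and satisfy $\E[Z|X]=X$ and $\E[Z|Y]=Y$, then almost surely $Z=\frac12(X+Y)+\frac12(\nabla u(Y)-\nabla u(X))$, where $u$ is any maximizer in \eqref{eq:dual}. In particular,
\begin{equation}\label{eq:ball}
\big|Z-\tfrac12(X+Y)\big|\le\tfrac12|X-Y|\,.
\end{equation}
\end{prop}

By homogeneity, \eqref{eq:dual} holds for every load. As in \cite{BB}, we associate with $\pi\in\M(\mu,\rho)$ the positive semi-definite measure
\[
\sigma^\pi:=\iint_0^1t\,(x-z)\otimes(x-z)\,\delta_{z+t(x-z)}\dd t\;\pi(\mathrm dx,\mathrm dz)\,.
\]
Taylor's formula reads
\[
\varphi(z)-\varphi(x)-\nabla\varphi(x)\cdot(z-x)=\int_0^1t\,\nabla^2\varphi(z+t(x-z)):(x-z)\otimes(x-z)\dd t\,.
\]
Integrating it against $\pi$ and using the martingale property, we obtain the first of the identities
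\begin{equation}\label{eq:sigmapi}
\dv^2\sigma^\pi=\rho-\mu\,,\qquad\int\psi\dd|\sigma^\pi|=\int J_2\psi\dd\pi\,,\qquad|\sigma^\pi|(\R^d)=\tfrac12\big(\var(\rho)-\var(\mu)\big)\,.
\end{equation}
The other two follow from $|\sigma^\pi|=\tr\sigma^\pi$. Comparing with \eqref{eq:var}, we see that, for the measure $\rho$ of Proposition \ref{pr:BB},
\begin{equation}\label{eq:opt}
\sigma^\pi-\sigma^{\pi'}\ \text{ is a minimizer in \eqref{eq:beck} for all }\pi\in\M(\mu,\rho)\text{ and }\pi'\in\M(\nu,\rho)\,.
\end{equation}
We have no control on $\rho$, but we are free to choose the two couplings.

\subsection{Summability of the minimizers}

Here is the main result. For $1\le p<p^*$, let
\[
C_{d,p}:=\big(d-(d-2)p\big)^{-1/p}\,d^{\,1/p-1}\,.
\]

\begin{theo}\label{th:main}
For every load $f$, the problem \eqref{eq:beck} has a minimizer $\sigma\in L^1(\R^d)$. It can be chosen to vanish outside the union of the closed balls with diameter $[x,y]$, for $x,y$ in the support of $f$. If this support has diameter $D<\infty$, the same minimizer satisfies
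\begin{align}
\|\sigma\|_p&\le2\,C_{d,p}\,D^2\,\|f\|_p&&\text{for all }1\le p<p^*\,,\label{eq:strong}\\
\int_E|\sigma|\dd x&\le D^2\,\|f\|_{p^*}\,\Leb(E)^{2/d}&&\text{for all Borel sets }E\,.\label{eq:weak}
\end{align}
\end{theo}

In the plane, $C_{2,p}=1/2$, and \eqref{eq:strong}--\eqref{eq:weak} amount to
\begin{equation}\label{eq:plane}
\|\sigma\|_p\le D^2\|f\|_p\qquad\text{for all }1\le p\le\infty\,.
\end{equation}
For $d\ge3$, the choice $E=\{|\sigma|>\lambda\}$ in \eqref{eq:weak} gives $\Leb(|\sigma|>\lambda)\le(D^2\|f\|_{p^*}/\lambda)^{p^*}$. The next theorem shows that the power $2/d$ in \eqref{eq:weak} is attained, even for a smooth load.

\begin{theo}\label{th:sharp}
There exist a load $f\in C_c^\infty(B_1)$ and $c>0$ such that every minimizer $\sigma$ in \eqref{eq:beck} satisfies
\begin{equation}\label{eq:lower}
|\sigma|(\overline B_\eps)\ge c\,\eps^2\qquad\text{for }0<\eps\le1/4\,.
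\end{equation}
For this load, no minimizer is continuous if $d=2$, and no minimizer belongs to $L^{p^*}$ if $d\ge3$.
\end{theo}

The two examples in the next remark are verified in the Appendix.

\begin{rem}\label{rem:selection}
(a) A selection is necessary in Theorem \ref{th:main}: some loads in $C_c^\infty(\R^d)$ have a minimizer that charges a hyperplane. This contrasts with the first-order problem, in which the transport density of an integrable load is unique \cite{A,FM}.

(b) There is no gain of integrability. Write $x=(x_1,x')$, and let $a\in L^1(\R^{d-1})$ and $b\in C_c^\infty(\R)$ be non-negative with compact support. The only minimizer for $f=b''(x_1)a(x')$ is $b(x_1)a(x')\,e_1\otimes e_1$.
\end{rem}

Theorem \ref{th:main} is deduced from the following statement, which makes no assumption on the target.

\begin{theo}\label{th:plan}
Let $\mu\preceq\rho$ be probability measures with finite first moments, and assume that $\mu$ has a density $m$. Then there exists $\pi\in\M(\mu,\rho)$ such that, for all Borel functions $\psi\ge0$, all $t\in(0,1]$ and all $R>0$,
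\begin{align}
\int_{\{m>0\}}\int\psi(z+t(x-z))\,\pi_x(\mathrm dz)\dd x&\le t^{-d}\int\psi\dd x\,,\label{eq:I}\\
\int_{\{m>0\}}\int\1_{\{|x-z|<R\}}\,J_d\psi(x,z)\,\pi_x(\mathrm dz)\dd x&\le\frac{R^d}d\int\psi\dd x\,.\label{eq:II}
\end{align}
\end{theo}

Note that the outer integrals are taken with respect to the Lebesgue measure. By H\"older's inequality, \eqref{eq:I} implies that, if $(X,Z)\sim\pi$, then $tX+(1-t)Z$ has a density $m_t$ with
\[
\|m_t\|_p\le t^{-d(1-1/p)}\|m\|_p\,,\qquad1\le p\le\infty\,.
\]
Integrating this bound against $t\dd t$ already explains the exponent $p^*$. The inequality \eqref{eq:II} is what gives the endpoint, and in particular boundedness in the plane.

\subsection{Examples of application}

We give two consequences, whose proofs are in the Appendix. The first one concerns the mass optimization problem for plates, see \cite{BF}. The compliance of a probability measure $\gamma$ under the load $f$ is
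\[
\mathcal C(\gamma):=\sup\Big\{\int\varphi f\dd x-\frac12\int\op{\nabla^2\varphi}^2\dd\gamma\Big\}\,,
\]
the supremum being taken over smooth functions with bounded Hessian.

\begin{cor}\label{cor:plate}
For every load $f\ne0$, the compliance is minimized by an absolutely continuous probability measure. If $d=2$ and $f$ is bounded with a support of diameter $D$, its density can be chosen bounded by $D^2\|f\|_\infty/\I(f)$.
\end{cor}

The second one is a truncation theorem that preserves the exact bound on the Hessian. Truncations that approach a prescribed convex constraint along a sequence were constructed by M\"uller \cite{Mu}. For the constraint defining $\U$, we obtain a linear error bound and its exact range of validity.

\begin{cor}\label{cor:trunc}
Let $1\le q<\infty$. The following are equivalent.

{\rm(i)} There is $C>0$ such that, for all $u\in W^{2,q}(B_2)$,
\[
\inf_{v\in\U}\|u-v\|_{L^q(B_1)}\le C\,\big\|\big(\op{\nabla^2u}-1\big)_+\big\|_{L^q(B_2)}\,.
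\]

{\rm(ii)} Either $d=2$ or $q>d/2$.
\end{cor}

\section{Proof of the sharp summability}

\subsection{Convex envelopes and monotone kernels}

In this subsection, $F\subset\R^d$ is a finite set and $K:=\conv F$.

\begin{dfn}
A \emph{monotone kernel} on $F$ is a Borel function $P:K\times F\to[0,1]$ such that, for all $x\in K$,
\begin{gather}
\sum_{z\in F}P(x,z)=1\,,\qquad\sum_{z\in F}P(x,z)\,z=x\,,\label{eq:mart}\\
P(z+t(x-z),z)\ge P(x,z)\qquad\text{for all }z\in F\text{ and }t\in[0,1]\,.\label{eq:mono}
\end{gather}
We extend it by $P(x,\cdot)=0$ for $x\notin K$.
\end{dfn}

The monotone kernels on $F$ form a convex set. They all satisfy the estimates that we are looking for.

\begin{lem}\label{lem:est}
Let $P$ be a monotone kernel. For all Borel functions $\psi\ge0$, all $t\in(0,1]$ and all $R>0$,
\begin{align*}
\int\sum_{z\in F}P(x,z)\,\psi(z+t(x-z))\dd x&\le t^{-d}\int\psi\dd x\,,\\
\int\sum_{z\in F}P(x,z)\,\1_{\{|x-z|<R\}}\,J_d\psi(x,z)\dd x&\le\frac{R^d}d\int\psi\dd x\,.
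\end{align*}
\end{lem}

\begin{proof}
After the extension by zero, \eqref{eq:mono} holds for all $x\in\R^d$. Fix $z\in F$. Using \eqref{eq:mono} and then the change of variable $w=z+t(x-z)$, we get
\[
\int P(x,z)\,\psi(z+t(x-z))\dd x\le t^{-d}\int P(w,z)\,\psi(w)\dd w\,.
\]
For the second estimate, we use polar coordinates $x=z+\ell\theta$ around $z$. By \eqref{eq:mono}, $P(z+\ell\theta,z)\le P(z+r\theta,z)$ when $r\le\ell$. Hence
\begin{align*}
\int_{\{|x-z|<R\}}P(x,z)\,J_d\psi(x,z)\dd x
&=\int_{\Sph}\int_0^R\int_0^\ell P(z+\ell\theta,z)\,\psi(z+r\theta)\,r^{d-1}\dd r\;\ell^{d-1}\dd\ell\dd\theta\\
&\le\frac{R^d}d\int_{\Sph}\int_0^\infty P(z+r\theta,z)\,\psi(z+r\theta)\,r^{d-1}\dd r\dd\theta\\
&=\frac{R^d}d\int P(w,z)\,\psi(w)\dd w\,.
\end{align*}
In both cases we sum over $z$ and use $\sum_zP(w,z)\le1$.
\end{proof}

We now produce monotone kernels by solving a martingale control problem. For $g\in\R^F$ and $x\in K$, let
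\begin{equation}\label{eq:co}
\co[g](x):=\min\Big\{\sum_{z\in F}\lambda_z\,g(z)\,:\,\lambda_z\ge0\,,\ \sum_{z\in F}\lambda_z=1\,,\ \sum_{z\in F}\lambda_z\,z=x\Big\}\,.
\end{equation}
This is the convex envelope of $g$. It is convex on $K$, and $\co[g]\le g$ on $F$. We call $g$ \emph{generic} if it does not coincide with an affine function on any affinely dependent subset of $F$. Each such subset excludes a proper linear subspace of $\R^F$, so that generic functions are dense.

\begin{lem}\label{lem:generic}
If $g$ is generic, the minimum in \eqref{eq:co} is attained at a unique point $P_g(x,\cdot)$, and $P_g$ is a monotone kernel. Moreover, there are only finitely many distinct kernels $P_g$.
\end{lem}

\begin{proof}
\textbf{1.} Let $\mathcal S_g$ be the family of the contact sets $S_A:=\{z\in F:A(z)=g(z)\}$, where $A$ ranges over the affine functions such that $A\le g$ on $F$. Since $g$ is generic, each contact set is affinely independent.

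Fix $x\in K$. For such an $A$ and any competitor $\lambda$ in \eqref{eq:co},
\begin{equation}\label{eq:slack}
\sum_{z\in F}\lambda_z\,g(z)=A(x)+\sum_{z\in F}\lambda_z\big(g(z)-A(z)\big)\ge A(x)\,,
\end{equation}
with equality if and only if $\lambda$ is carried by $S_A$. By linear programming duality, $A$ can be chosen with $A(x)=\co[g](x)$. Then every minimizer is carried by the affinely independent set $S_A$, and is therefore determined by its barycenter $x$. This proves uniqueness, and shows that the simplices $\conv S$, $S\in\mathcal S_g$, cover $K$.

\textbf{2.} If $S\in\mathcal S_g$ and $x\in\conv S$, the barycentric coordinates of $x$ with respect to $S$ achieve equality in \eqref{eq:slack}. They thus coincide with $P_g(x,\cdot)$. In particular, $P_g$ is Borel, it satisfies \eqref{eq:mart}, and it only depends on the family $\mathcal S_g$, for which there are finitely many possibilities.

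\textbf{3.} To check \eqref{eq:mono}, we may assume that $P_g(x,z)>0$. Choose $S\in\mathcal S_g$ with $x\in\conv S$. Then $z\in S$, and $z+t(x-z)$ belongs to $\conv S$, with barycentric coordinates $tP_g(x,\cdot)+(1-t)\delta_z$. By step 2,
\[
P_g(z+t(x-z),z)=tP_g(x,z)+1-t\ge P_g(x,z)\,.\qedhere
\]
\end{proof}

These kernels are enough to reach every target supported by $F$.

\begin{prop}\label{pr:finite}
Let $\mu$ and $\rho$ be finite non-negative measures on $K$ and $F$, respectively. Assume that $\int\varphi\dd\mu\le\int\varphi\dd\rho$ for all convex $\varphi:K\to\R$. Then there is a monotone kernel $P$ on $F$ such that
\[
\int P(x,z)\,\mu(\mathrm dx)=\rho(\{z\})\qquad\text{for all }z\in F\,.
\]
\end{prop}

\begin{proof}
For a generic $g$, define $\rho_g\in\R^F$ by $\rho_g(z):=\int P_g(x,z)\,\mu(\mathrm dx)$. By Lemma \ref{lem:generic}, the convex hull $Q$ of these vectors is a polytope. Since mixtures of monotone kernels are monotone, it suffices to show that $\rho\in Q$.

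If not, there is $g\in\R^F$ such that $\langle g,\rho\rangle<\min_{\xi\in Q}\langle g,\xi\rangle$. This condition is open in $g$, so we may take $g$ generic. But then
\[
\langle g,\rho\rangle<\langle g,\rho_g\rangle=\int\co[g]\dd\mu\le\int\co[g]\dd\rho\le\langle g,\rho\rangle\,,
\]
a contradiction.
\end{proof}

\subsection{Martingale couplings with a general target}

We next remove the restriction on the support of $\rho$. The first marginal is only truncated in the approximation, which allows us to pass to the limit against discontinuous functions of $x$.

\begin{proof}[Proof of Theorem \ref{th:plan}]
\textbf{1.} Let $(X,Z)$ be any martingale coupling of $\mu$ and $\rho$, and let $V$ be an independent random vector, uniform on $[0,1)^d$. For $n\ge1$, set
\[
Z_n':=X+Z\1_{\{|Z|\le n\}}-\E\big[Z\1_{\{|Z|\le n\}}\,\big|\,X\big]\,,\qquad Z_n:=\frac1n\lfloor nZ_n'+V\rfloor\,,
\]
the integer part being taken coordinatewise. Since $\E\lfloor a+V\rfloor=a$ for all $a\in\R^d$, we have $\E[Z_n|X]=X$. Moreover,
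\begin{equation}\label{eq:L1}
\E|Z_n-Z|\le\frac{\sqrt d}n+2\,\E\big[|Z|\1_{\{|Z|>n\}}\big]\longrightarrow0\,.
\end{equation}
On the event $\{|X|\le n\}$, the variable $Z_n$ takes its values in the finite set $F_n:=n^{-1}\mathbb Z^d\cap\overline B_{3n+\sqrt d}$.

Let $\mu_n$ and $\rho_n$ be the images under $X$ and $Z_n$ of the probability restricted to this event. By the martingale property and Jensen's inequality, $\mu_n$ is carried by $\conv F_n$ and Proposition \ref{pr:finite} applies. It provides a monotone kernel $P_n$ such that
\[
\pi^n(\mathrm dx,\mathrm dz):=\mu_n(\mathrm dx)\sum_{y\in F_n}P_n(x,y)\,\delta_y(\mathrm dz)
\]
has marginals $\mu_n$ and $\rho_n$.

\textbf{2.} We have $\mu_n\uparrow\mu$. By \eqref{eq:L1}, the measures $\rho_n$ converge weakly to $\rho$ and have uniformly integrable first moments. Along a subsequence, $\pi^n$ therefore converges weakly to a coupling $\pi$ of $\mu$ and $\rho$. For bounded continuous $h$, the identity $\int h(x)(z-x)\dd\pi^n=0$ passes to the limit by uniform integrability. Hence $\pi\in\M(\mu,\rho)$.

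Now let $h\ge0$ be bounded and Borel. It can be approximated in $L^1(\mu)$ by bounded continuous functions, and the first marginals of $\pi^n$ and $\pi$ are dominated by $\mu$. It follows that $\int h(x)\Phi(x,z)\dd\pi^n\to\int h(x)\Phi(x,z)\dd\pi$ for every bounded continuous $\Phi$. By monotone approximation,
\begin{equation}\label{eq:lsc}
\int h(x)\,\Phi(x,z)\dd\pi\le\liminf_{n\to\infty}\int h(x)\,\Phi(x,z)\dd\pi^n
\end{equation}
for every lower semicontinuous $\Phi\ge0$.

\textbf{3.} We apply \eqref{eq:lsc} with $h=m^{-1}\1_{\{m>1/k\}}$. Since $h\,\mu_n\le\Leb$, letting $k\to\infty$ gives
\[
\int_{\{m>0\}}\int\Phi(x,z)\,\pi_x(\mathrm dz)\dd x\le\sup_{n\ge1}\int\sum_{z\in F_n}P_n(x,z)\,\Phi(x,z)\dd x\,.
\]
If $\psi\ge0$ is continuous with compact support, both $\psi(z+t(x-z))$ and $\1_{\{|x-z|<R\}}J_d\psi(x,z)$ are lower semicontinuous in $(x,z)$. Lemma \ref{lem:est} then yields \eqref{eq:I} and \eqref{eq:II} for such $\psi$.

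Each of the two left-hand sides is the integral of $\psi$ against a Borel measure on $\R^d$. We have just shown that this measure is finite on compact sets and is dominated by the stated multiple of $\Leb$. The inequalities thus hold for all Borel $\psi\ge0$.
\end{proof}

\subsection{The upper bounds}

It remains to compare $J_2$, which appears in \eqref{eq:sigmapi}, with $J_d$, which appears in \eqref{eq:II}. The two coincide in the plane. In general, we have the following one-dimensional inequalities.

\begin{lem}\label{lem:J}
Let $1<p<p^*$, $q:=p/(p-1)$ and $\beta:=d-(d-2)p>0$. For all Borel functions $\psi\ge0$ and all Borel sets $E$,
\[
J_2\psi(x,z)\le\Big(\frac{|x-z|^\beta}\beta\Big)^{1/p}\big(J_d(\psi^q)(x,z)\big)^{1/q}\,,\qquad J_2\1_E\le\frac12\big(d\,J_d\1_E\big)^{2/d}\,.
\]
\end{lem}

\begin{proof}
For the first inequality, write $r=r^{(d-1)/q}\,r^{1-(d-1)/q}$ in \eqref{eq:J} and apply H\"older's inequality, noting that $p\,(1-(d-1)/q)=\beta-1$.

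For the second one, let $T:=\{r^2:0\le r\le|x-z|\,,\ z+r\theta\in E\}$, and let $\tau$ be the length of this set. Then $J_2\1_E(x,z)=\tau/2$. Since $s\mapsto s^{d/2-1}$ is non-decreasing,
\[
J_d\1_E(x,z)=\frac12\int_Ts^{d/2-1}\dd s\ge\frac12\int_0^\tau s^{d/2-1}\dd s=\frac{\tau^{d/2}}d\,.\qedhere
\]
\end{proof}

\begin{prop}\label{pr:oneside}
Let $\mu$, $m$, $\rho$ and $\pi$ be as in Theorem \ref{th:plan}, and assume that $\rho$ has a finite second moment. Then $\sigma^\pi\in L^1(\R^d)$. If in addition $|x-z|\le D$ holds $\pi$-almost everywhere, then
\[
\|\sigma^\pi\|_p\le C_{d,p}\,D^2\,\|m\|_p\quad\text{for }1\le p<p^*\,,\qquad\int_E|\sigma^\pi|\dd x\le\frac{D^2}2\,\|m\|_{p^*}\,\Leb(E)^{2/d}\,.
\]
\end{prop}

\begin{proof}
\textbf{1.} Let $\Leb(E)=0$. By \eqref{eq:I}, for each $t\in(0,1]$, the set of pairs $(x,z)$ such that $z+t(x-z)\in E$ is $\pi$-negligible. Fubini's theorem gives $|\sigma^\pi|(E)=\int J_2\1_E\dd\pi=0$. As $\sigma^\pi$ is a finite measure, it belongs to $L^1$.

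\textbf{2.} Assume now that $|x-z|\le D$ holds $\pi$-almost everywhere. For a Borel function $\psi\ge0$, set
\[
H\psi(x):=\1_{\{m(x)>0\}}\int J_2\psi(x,z)\,\pi_x(\mathrm dz)\,,\qquad\text{so that}\qquad\int\psi\,|\sigma^\pi|\dd x=\int m\,H\psi\dd x\,.
\]
Letting $R\downarrow D$ in \eqref{eq:II}, we get
\begin{equation}\label{eq:IID}
\int_{\{m>0\}}\int J_d\psi(x,z)\,\pi_x(\mathrm dz)\dd x\le\frac{D^d}d\int\psi\dd x\,.
\end{equation}
For $1<p<p^*$, we combine Jensen's inequality for $\pi_x$, Lemma \ref{lem:J} and \eqref{eq:IID} applied to $\psi^q$. This gives
\[
\|H\psi\|_q\le\Big(\frac{D^\beta}\beta\Big)^{1/p}\Big(\frac{D^d}d\Big)^{1/q}\|\psi\|_q=C_{d,p}\,D^2\,\|\psi\|_q\,,
\]
because $\beta/p+d/q=2$. The bound on $\|\sigma^\pi\|_p$ follows by duality. For $p=1$, it follows from $H1\le D^2/2$ and $C_{d,1}=1/2$.

\textbf{3.} In the same way, Jensen's inequality with the exponent $d/2\ge1$, Lemma \ref{lem:J} and \eqref{eq:IID} give
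\[
\int(H\1_E)^{d/2}\dd x\le2^{-d/2}\,D^d\,\Leb(E)\,.
\]
Since $p^*$ is conjugate to $d/2$, the last assertion follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The case $f=0$ is trivial. Otherwise, we may assume by homogeneity that $\mu:=f_-$ and $\nu:=f_+$ are probability densities. They have the same barycenter. Let $\rho$ be given by Proposition \ref{pr:BB}, and let $\pi\in\M(\mu,\rho)$ and $\pi'\in\M(\nu,\rho)$ be given by Theorem \ref{th:plan}. By \eqref{eq:opt} and Proposition \ref{pr:oneside}, $\sigma:=\sigma^\pi-\sigma^{\pi'}$ is a minimizer and belongs to $L^1$.

Gluing $\pi$ and $\pi'$ along their common marginal, we obtain $(X,Y,Z)$ such that $(X,Z)\sim\pi$ and $(Y,Z)\sim\pi'$. By \eqref{eq:ball}, the segments $[X,Z]$ and $[Y,Z]$ lie in the closed ball with diameter $[X,Y]$. This proves the claim on the location of $\sigma$.

If the support of $f$ has diameter $D$, it also shows that $|X-Z|\le D$ and $|Y-Z|\le D$. We apply Proposition \ref{pr:oneside} to $\pi$ and $\pi'$, and add the resulting bounds. Since $\|f_\pm\|_p\le\|f\|_p$, this gives \eqref{eq:strong} and \eqref{eq:weak}.
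\end{proof}

\subsection{The lower bound}\label{sec:lower}

We construct a load whose two halves can only communicate, in an optimal structure, through a single point. For $x=(x_1,x')\ne0$, let $\vartheta(x)\in[0,\pi]$ be the angle between $x$ and $e_1$, and consider the open cone
\[
N:=\{x\ne0\,:\,\pi/3<\vartheta(x)<2\pi/3\}\,.
\]

\begin{lem}\label{lem:u}
There exists $\bar u\in\U$ such that $\bar u=|x|^2/2$ on $\{\vartheta\le\pi/6\}$, $\bar u=-|x|^2/2$ on $\{\vartheta\ge5\pi/6\}$, and $\op{\nabla^2\bar u}=\sqrt3/2$ on $N$.
\end{lem}

\begin{proof}
For $\alpha\in(0,\pi/2)$, the closed convex cones $\Gamma_\alpha:=\{0\}\cup\{\vartheta\le\alpha\}$ and $\Gamma_\alpha^\circ:=\{0\}\cup\{\vartheta\ge\alpha+\pi/2\}$ are polar to each other. Set
\[
u_\alpha:=\tfrac12\dist(\cdot,\Gamma_\alpha^\circ)^2-\tfrac12\dist(\cdot,\Gamma_\alpha)^2\,.
\]
Half the squared distance to a closed convex set is convex and has a $1$-Lipschitz gradient. Its Hessian thus lies between $0$ and $\mathrm{Id}$ almost everywhere, and $u_\alpha\in\U$. We have $u_\alpha=|x|^2/2$ on $\Gamma_\alpha$ and $u_\alpha=-|x|^2/2$ on $\Gamma_\alpha^\circ$. Between the two cones, the distances to $\Gamma_\alpha^\circ$ and $\Gamma_\alpha$ are $|x|\cos(\vartheta-\alpha)$ and $|x|\sin(\vartheta-\alpha)$, so that $u_\alpha=\frac12|x|^2\cos(2\vartheta-2\alpha)$.

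The function $\bar u:=\frac12(u_{\pi/6}+u_{\pi/3})$ belongs to $\U$ and has the first two properties. On $N$,
\[
\bar u(x)=\frac{\sqrt3}4\,|x|^2\sin(2\vartheta)=\frac{\sqrt3}2\,x_1|x'|\,.
\]
The Hessian of $x_1|x'|$ has the eigenvalues $1$ and $-1$, together with $x_1/|x'|=\cot\vartheta$ repeated $d-2$ times. Since $|\cot\vartheta|<1$ on $N$, the last property follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\textbf{1.} Let $a\ge0$ be a smooth function on $\Sph$, supported in $\{\vartheta<\pi/6\}$, with $\int a\dd\theta=1$. Let $k\ge0$ be a smooth function on $[0,\infty)$ such that $k(r)=r$ for $r\le1/4$ and $k(r)=0$ for $r\ge1/2$. In polar coordinates, define
\[
f(r\theta):=r^{1-d}\,k''(r)\big(a(\theta)-a(-\theta)\big)\,,\qquad\sigma_0(r\theta):=r^{1-d}\,k(r)\big(a(\theta)-a(-\theta)\big)\,\theta\otimes\theta\,.
\]
Then $f$ is smooth and supported in $\{1/4\le|x|\le1/2\}$. For smooth $\varphi$, two integrations by parts give
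\[
\int_0^\infty k(r)\,\partial_r^2[\varphi(r\theta)]\dd r=\varphi(0)+\int_0^\infty k''(r)\,\varphi(r\theta)\dd r\,.
\]
We integrate this against $a(\theta)-a(-\theta)$. The term $\varphi(0)$ cancels, and we obtain $\int\nabla^2\varphi:\sigma_0\dd x=\int\varphi f\dd x$. Taking $\varphi$ affine shows that $f$ is a load, and $\sigma_0$ is admissible. By Lemma \ref{lem:u},
\[
\int\bar uf\dd x=\int_0^\infty k''(r)\,r^2\dd r=2\int_0^\infty k(r)\dd r=\|\sigma_0\|_1\,.
\]
In view of \eqref{eq:dual}, this proves that $\int\bar uf\dd x=\I(f)$.

\textbf{2.} Let $\sigma$ be any minimizer. We claim that $|\sigma|(N)=0$. Let $L\subset N$ be compact, and let $\bar u_\delta$ be a mollification of $\bar u$ at scale $\delta$. Then $\op{\nabla^2\bar u_\delta}\le1$ everywhere, and $\op{\nabla^2\bar u_\delta}\le\sqrt3/2$ on $L$ for small $\delta$. By Lemma \ref{lem:test},
\[
\int\bar u_\delta f\dd x=\int\nabla^2\bar u_\delta:\mathrm d\sigma\le\I(f)-\big(1-\sqrt3/2\big)\,|\sigma|(L)\,.
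\]
The left-hand side tends to $\I(f)$ as $\delta\to0$, whence $|\sigma|(L)=0$.

\textbf{3.} Let $\chi$ be a smooth function on $\Sph$, equal to $-1$ on $\{\vartheta\le5\pi/12\}$ and to $1$ on $\{\vartheta\ge7\pi/12\}$. Let $\zeta$ be a smooth function on $[0,\infty)$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $0<\eps\le1/4$, set $w_\eps(r\theta):=\chi(\theta)\,\zeta(r/\eps)$. This function is smooth with bounded Hessian. Outside $N$, the angular factor is locally constant away from the origin, and therefore
\begin{equation}\label{eq:w}
\op{\nabla^2w_\eps}\le C\,\eps^{-2}\,\1_{\{\eps/2\le|x|\le\eps\}}\qquad\text{on }\R^d\setminus N\,,
\end{equation}
with $C$ independent of $\eps$. Since $\int_0^\infty k''\dd r=-1$, we also have
\begin{equation}\label{eq:wf}
\int w_\eps f\dd x=2\,.
\end{equation}
By Lemma \ref{lem:test} and step 2,
\[
2=\int\nabla^2w_\eps:\mathrm d\sigma\le C\,\eps^{-2}\,|\sigma|(\overline B_\eps)\,,
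\]
which is \eqref{eq:lower}.

\textbf{4.} If $d\ge3$ and $\sigma\in L^{p^*}$, then $|\sigma|(\overline B_\eps)\le\|\sigma\|_{L^{p^*}(B_\eps)}\Leb(B_\eps)^{2/d}=o(\eps^2)$. If $d=2$ and $\sigma$ is continuous, then $\sigma(0)=0$ by step 2, and again $|\sigma|(\overline B_\eps)=o(\eps^2)$. Both conclusions contradict \eqref{eq:lower}.
\end{proof}

\section{Appendix}

We collect here the proofs that were omitted in Section 2.

\begin{proof}[Proof of Lemma \ref{lem:test}]
We have $|\varphi(x)|\le C(1+|x|^2)$ and $|\nabla\varphi(x)|\le C(1+|x|)$. Let $\eta\in C_c^\infty(B_2)$ be equal to $1$ on $B_1$, and set $\varphi_R:=\eta(\cdot/R)\,\varphi$ for $R\ge1$. The Hessians of the $\varphi_R$ are uniformly bounded and converge pointwise to $\nabla^2\varphi$ as $R\to\infty$. We apply \eqref{eq:equil} to $\varphi_R$ and conclude by dominated convergence, since $\sigma$ is finite and $f$ has a finite second moment.
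\end{proof}

\begin{proof}[Proof of Remark \ref{rem:selection}]
By Lemma \ref{lem:test}, $\int\mathrm d\tr\sigma=\frac12\int|x|^2f\dd x$ for every admissible $\sigma$. Hence, if some admissible measure is positive semi-definite, the minimizers are exactly the positive semi-definite admissible measures.

(a) Let $b\in C_c^\infty(\R^d)$ be non-negative and equal to $1$ on $B_1$, and let $f:=\Delta b$. Then $b\,\mathrm{Id}$ is admissible. Let $h\in C_c^\infty(B_1)$ be non-negative with $h(0)>0$, and set
\[
G:=h\,\1_{\{x_2>0\}}\,,\qquad\tau:=\partial_2G\;e_1\otimes e_1-\tfrac12\,\partial_1G\;(e_1\otimes e_2+e_2\otimes e_1)\,.
\]
Then $\dv^2\tau=0$. Moreover, $\tau$ is the sum of a bounded field supported in $B_1$ and of $h\,e_1\otimes e_1$ times the surface measure of $\{x_2=0\}$. For small $\eps>0$, the measure $b\,\mathrm{Id}+\eps\tau$ is admissible and positive semi-definite, and it charges this hyperplane.

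(b) The field $b(x_1)a(x')\,e_1\otimes e_1$ is admissible and positive semi-definite. Hence any minimizer $\sigma$ is positive semi-definite. Lemma \ref{lem:test} with $\varphi=|x'|^2$ gives $\sigma_{jj}=0$ for $j\ge2$, so that $\sigma=s\,e_1\otimes e_1$ for a finite measure $s$. Since $\partial_1^2(s-ba)=0$, the Fourier transform of $s-ba$ vanishes on $\{\xi_1\ne0\}$. Being continuous, it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plate}]
Note that $\I(f)>0$. Let $u_\delta$ be a mollification of a maximizer in \eqref{eq:dual}. Taking $\varphi=\I(f)\,u_\delta$ and letting $\delta\to0$ shows that $\mathcal C(\gamma)\ge\I(f)^2/2$ for every probability measure $\gamma$. Conversely, let $\gamma:=|\sigma|/\I(f)$, where $\sigma$ is given by Theorem \ref{th:main}. By Lemma \ref{lem:test},
\[
\int\varphi f\dd x\le\I(f)\int\op{\nabla^2\varphi}\dd\gamma\le\frac{\I(f)^2}2+\frac12\int\op{\nabla^2\varphi}^2\dd\gamma\,.
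\]
Thus $\gamma$ is optimal. The bound on its density is \eqref{eq:plane}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trunc}]
Let $p$ be the exponent conjugate to $q$, and write $e(u):=(\op{\nabla^2u}-1)_+$.

\textbf{1.} Assume (ii), so that $d=2$ or $p<p^*$. Since $\U$ is convex, the Hahn--Banach theorem gives
\[
\inf_{v\in\U}\|u-v\|_{L^q(B_1)}=\sup_{\|f\|_{L^p(B_1)}\le1}\Big(\int_{B_1}uf\dd x-\sup_{v\in\U}\int_{B_1}vf\dd x\Big)\,.
\]
As $\U$ contains all affine functions, the inner supremum is infinite unless $f$, extended by zero, is a load. In that case it equals $\I(f)$, by \eqref{eq:dual}.

Let $\sigma$ be the minimizer given by Theorem \ref{th:main}. It satisfies $\|\sigma\|_p\le C$, with $C$ depending only on $d$ and $p$. It vanishes outside $\overline B_{\sqrt2}$, because $\frac12|x+y|+\frac12|x-y|\le\sqrt2$ for $x,y\in\overline B_1$. By density of smooth functions in $W^{2,q}(B_2)$,
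\[
\int uf\dd x=\int\nabla^2u:\sigma\dd x\le\int\big(1+e(u)\big)\,|\sigma|\dd x\le\I(f)+C\,\|e(u)\|_{L^q(B_2)}\,.
\]
This proves (i).

\textbf{2.} Assume that $d\ge3$ and $q\le d/2$. We use the functions $\bar u$, $f$ and $w_\eps$ of Section \ref{sec:lower}. For $n\ge1$, set
\[
W_n:=\frac1n\sum_{j=1}^nw_{2^{-j-1}}\,,\qquad u_n:=\bar u+\kappa_nW_n\,,
\]
where $\kappa_n>0$ is so small that $\kappa_n\op{\nabla^2W_n}\le1-\sqrt3/2$ everywhere. By Lemma \ref{lem:u}, $e(u_n)=0$ on $N$, and $e(u_n)\le\kappa_n\op{\nabla^2W_n}$ almost everywhere outside $N$. The annuli in \eqref{eq:w} corresponding to different values of $j$ have disjoint interiors. Hence
\[
\|e(u_n)\|_{L^q(B_2)}\le C'\,\|e(u_n)\|_{L^{d/2}(B_2)}\le C''\,\kappa_n\,n^{2/d-1}\,.
\]
On the other hand, for every $v\in\U$, \eqref{eq:dual} and \eqref{eq:wf} give
\[
\|f\|_p\,\|u_n-v\|_{L^q(B_1)}\ge\int(u_n-v)f\dd x\ge\I(f)+2\kappa_n-\I(f)=2\kappa_n\,.
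\]
Since $n^{2/d-1}\to0$, (i) fails.
\end{proof}

\end{document}
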